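\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An Elementary Proof of the Weibull Lower Tail for Rough Line Integrals along Fractional Brownian Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,Y)$ be a planar fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$. Boedihardjo and Geng proved that, for a non-degenerate $\phi\in C_b^\infty$, the tail of $\int_0^1\phi(X_t)dY_t$ is bounded below by a Weibull tail of any exponent $\gamma>1+2H$. We give a short proof, which consists of making one coefficient large in a random Fourier series for $X$ and one in a series for $Y$. It needs no rough path estimate, no fractional calculus and no small ball rate. It also covers the endpoint $\gamma=1+2H$ and every non-constant $\phi\in C_b^\infty$.
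\end{abstract}

\section{Motivation and main result}

How far can Gaussian noise move the solution of a differential equation with bounded coefficients? Consider the equation
\begin{equation}
dU_t=\sum_{i=1}^dV_i(U_t)\,dB_t^i,\qquad U_0=x\in\mathbb{R}^N,\label{eq:SDE}
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H$, and the vector fields are of class $C_b^\infty$, that is, smooth and bounded together with each of their derivatives. For $H=1/2$, martingale inequalities give a Gaussian upper bound on the tail of $U_1$. Baudoin, Ouyang and Tindel \cite{BOT14} obtained the same bound for $H>1/2$.

For $H\in(1/4,1/2)$ the equation is understood in the sense of rough paths \cite{Lyo98,CQ02}, and the general upper bound is weaker. The theorem of Cass, Litterer and Lyons \cite{CLL13}, with the endpoint exponent noted in \cite{BNOT16}, provides constants $C,c>0$ such that
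\begin{equation}
\mathbb{P}(|U_1-x|>\lambda)\leqslant Ce^{-c\lambda^{1+2H}}\qquad\forall\lambda>0.\label{eq:CLL}
\end{equation}

Boedihardjo and Geng \cite{BG24} discovered that this exponent cannot be raised. They considered the rough line integral $\int_0^1\phi(X_t)dY_t$ along a planar fBM, where $\phi\in C_b^\infty$ satisfies
\begin{equation}
\sup_{r>0}\inf_{x\in\mathbb{R}}\sup_{y\in[x,x+r]}|\phi'(y)|>0,\label{eq:ND}
\end{equation}
and bounded its tail below by $C_1e^{-C_2\lambda^\gamma}$ for each $\gamma>1+2H$. More recently, Boedihardjo, Geng and Wang \cite{BGW26} proved a lower bound with exponent $1+2H$ for a class of non-commutative systems. As an application of their method, they also reach this exponent for the line integral, under an assumption weaker than \eqref{eq:ND}.

The purpose of this note is to give an elementary proof of the theorem of \cite{BG24}, in the following form.

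\begin{thm}\label{thm:main}
Let $X,Y$ be independent fBMs on $[0,1]$ with Hurst parameter $H\in(1/4,1/2)$, and let $\phi\in C_b^\infty(\mathbb{R})$ be non-constant. For every $\gamma\geqslant1+2H$ there are constants $C_1,C_2>0$, depending only on $H$, $\phi$ and $\gamma$, such that
\begin{equation}
\mathbb{P}\Big(\Big|\int_0^1\phi(X_t)dY_t\Big|>\lambda\Big)\geqslant C_1e^{-C_2\lambda^\gamma}\qquad\forall\lambda>0.\label{eq:main}
\end{equation}
\end{thm}

\begin{rem}
A function satisfying \eqref{eq:ND} is non-constant, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BG24}. Constant functions have to be excluded, since for them the integral is the Gaussian variable $\phi(0)Y_1$.
\end{rem}

The integral is the second coordinate of $U_1$ when \eqref{eq:SDE} is solved with $B=(X,Y)$, $x=0$, $V_1(w,z)=(1,0)$ and $V_2(w,z)=(0,\phi(w))$. Hence \eqref{eq:CLL} and \eqref{eq:main} together give the following.

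\begin{cor}\label{cor:two}
In the setting of Theorem \ref{thm:main}, the quantity
\begin{equation}
-\lambda^{-1-2H}\log\mathbb{P}\Big(\Big|\int_0^1\phi(X_t)dY_t\Big|>\lambda\Big)\label{eq:rate}
\end{equation}
stays between two positive constants for all large $\lambda$.
\end{cor}

The exponent has a simple explanation. Suppose that $(X,Y)$ runs $n$ times around a fixed loop along which $\phi(x)dy$ has non-zero integral. The line integral is then of order $n$. The Fourier modes of fBM at frequency $n$ have variance of order $n^{-1-2H}$, so the probability of making two of them of unit size is about $\exp(-Cn^{1+2H})$.

This balance is not new: a control with Cameron-Martin norm of order $n^{H+1/2}$ and displacement of order $n$ is the mechanism described in \cite[Section 1.3]{BGW26}. From \cite{BG24} we take the ideas of exploiting linearity in $Y$ and of confining $X$ near an oscillating deterministic path. Our contribution is to remove the analysis that surrounds these ideas. The proof in \cite{BG24} identifies the conditional variance of the integral with a squared fractional Sobolev norm, estimates its growth along multiples of a Weierstrass function, proves stability in H\"older norm and applies a small ball estimate. The approach of \cite{BGW26}, which is designed for general systems, rests on Cameron-Martin norm bounds and on perturbation estimates around the control. Here we free just \emph{one} Fourier coefficient of $Y$. The rough integral is an affine function of that coefficient, and its slope is an ordinary Riemann integral of $X$. The intercept, which carries all the roughness, is discarded by symmetry and is never estimated. It is then enough to keep $X$ in a uniform tube of \emph{fixed} width.

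\vspace{2mm}\noindent\textbf{Organisation}. Section \ref{sec:prelim} contains two known facts about fBM, with proofs, and the definition of the integral. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:questions} mentions two questions.

\section{Two basic properties of fractional Brownian motion}\label{sec:prelim}

Fix $H\in(1/4,1/2)$. An fBM on $[0,1]$ is a continuous centred Gaussian process with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. For $k\geqslant1$ set
\[
u_k(t)\triangleq1-\cos k\pi t,\qquad v_k(t)\triangleq\sin k\pi t,\qquad b_k\triangleq-\int_0^1t^{2H}\cos k\pi t\,dt.
\]
The first fact is a series expansion, which appears in this form in Ndaoud \cite[Section 3.1]{Nda18}. Earlier expansions of the same type are due to Igl\'oi \cite{Igl05} (for $H>1/2$) and Picard \cite[Section 6]{Pic11}.

\begin{lem}\label{lem:series}
There is $c_H>0$ such that $b_k\geqslant c_Hk^{-1-2H}$ for all $k\geqslant1$. If $\xi_k,\xi_k',\eta_k,\eta_k'\sim N(0,b_k)$, $k\geqslant1$, are all independent, then the series
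\begin{equation}
X_t=\sum_{k\geqslant1}\big(\xi_ku_k(t)+\xi_k'v_k(t)\big),\qquad Y_t=\sum_{k\geqslant1}\big(\eta_k'u_k(t)+\eta_kv_k(t)\big)\label{eq:series}
\end{equation}
converge in $L^2$ for each $t\in[0,1]$, and have continuous versions which are independent fBMs.
\end{lem}

\begin{proof}
Integrating by parts and rescaling,
\[
b_k=\frac{2H}{(k\pi)^{1+2H}}A_k,\qquad A_k\triangleq\int_0^{k\pi}s^{2H-1}\sin s\,ds.
\]
As $s^{2H-1}$ is strictly decreasing, the $A_k$ are the partial sums of an alternating series whose terms strictly decrease in modulus. Thus $0<A_2\leqslant A_k\leqslant A_1$. This gives the lower bound on $b_k$, and also $\sum_kb_k<\infty$, whence the $L^2$-convergence.

The $2$-periodic extension of $|t|^{2H}$ from $[-1,1]$ is continuous and even, and its cosine coefficients $-2b_k$ are summable. It therefore equals its Fourier series everywhere. Subtracting the value at $t=0$, we get
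\[
\tfrac12|t|^{2H}=\sum_{k\geqslant1}b_ku_k(t),\qquad|t|\leqslant1.
\]
Since $u_k(s)u_k(t)+v_k(s)v_k(t)=u_k(s)+u_k(t)-u_k(t-s)$, each series in \eqref{eq:series} has the covariance of fBM. Kolmogorov's criterion provides the continuous versions.
\end{proof}

From now on $X$ and $Y$ are these continuous versions. Removing one term of \eqref{eq:series} leaves a continuous process whose value at each time is a.s.\ a function of the other coefficients. Consequently, for every $k$,
\begin{equation}
\xi_k\text{ is independent of }X-\xi_ku_k,\qquad\eta_k\text{ is independent of }(X,\,Y-\eta_kv_k).\label{eq:indep}
\end{equation}

The second fact is a special case of the classical lower bound for shifted Gaussian balls (see the survey \cite{LS01}). We write $\|\cdot\|_\infty$ for the supremum norm.

\begin{lem}\label{lem:tube}
For every $\delta>0$ one has $p_\delta\triangleq\mathbb{P}(\|X\|_\infty\leqslant\delta)>0$. Moreover,
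\[
\mathbb{P}(\|X-au_n\|_\infty\leqslant\delta)\geqslant p_\delta\,e^{-a^2/(2b_n)}\qquad\forall a\in\mathbb{R},\ n\geqslant1.
\]
\end{lem}

\begin{proof}
Countably many balls of radius $\delta/2$ cover $C[0,1]$, so one of them contains $X$ with positive probability. By independence it contains both $X$ and $Y$ with positive probability, and in that case $\|X-Y\|_\infty\leqslant\delta$. As $(X-Y)/\sqrt2$ has the law of $X$, it follows that $p_\delta>0$.

Subtracting $au_n$ from $X$ amounts to replacing $\xi_n$ by $\xi_n-a$. By \eqref{eq:indep} and the formula for the $N(0,b_n)$ density,
\[
\mathbb{P}(\|X-au_n\|_\infty\leqslant\delta)=e^{-a^2/(2b_n)}\,\mathbb{E}\big[e^{-a\xi_n/b_n}\mathbf{1}_{\{\|X\|_\infty\leqslant\delta\}}\big].
\]
Since $(X,\xi_n)$ and $(-X,-\xi_n)$ have the same law, the exponential inside the expectation may be replaced by $\cosh(a\xi_n/b_n)$, which is at least $1$.
\end{proof}

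Finally, the integral is defined exactly as in \cite[Section 2]{BG24}. For a path $w$, let $w^{(m)}$ be its piecewise linear interpolation at the points $l2^{-m}$, $0\leqslant l\leqslant2^m$. For $H>1/4$ and $\phi\in C_b^\infty$, the limit
\begin{equation}
Z\triangleq\int_0^1\phi(X_t)dY_t\triangleq\lim_{m\to\infty}\int_0^1\phi(X_t^{(m)})dY_t^{(m)}\label{eq:def}
\end{equation}
exists almost surely \cite{CQ02,Lyo98}. This fact is needed to state Theorem \ref{thm:main}, and we use nothing else from rough path theory. By \eqref{eq:def}, the law of $Z$ is determined by that of $(X,Y)$, so there is no loss in working with the realisation \eqref{eq:series}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The argument is built on the cosine coefficients of the integrand,
\[
S_k\triangleq\int_0^1\phi(X_t)\cos k\pi t\,dt,\qquad k\geqslant1,
\]
and has three steps.

\vspace{2mm}\textit{Step one}. If $|\eta_k|>1$ and $\eta_k$ has the right sign, then $|Z|\geqslant k\pi|S_k|$.

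\textit{Step two}. There is a fixed integer $j$ such that $|S_{jn}|$ is bounded below, uniformly in $n$, whenever $X$ is close to a fixed multiple of $u_n$.

\textit{Step three}. We take $k=jn$ with $n$ of order $\lambda$ and multiply the two probabilities.

\subsection{Reduction to a Fourier coefficient}

\begin{prop}\label{prop:reduce}
For all $k\geqslant1$ and $\lambda>0$,
\[
\mathbb{P}(|Z|>\lambda)\geqslant\mathbb{P}(\eta_k>1)\,\mathbb{P}(k\pi|S_k|>\lambda).
\]
\end{prop}

\begin{proof}
Put $\tilde Y\triangleq Y-\eta_kv_k$. Interpolation is a linear operation, so
\[
\int_0^1\phi(X_t^{(m)})dY_t^{(m)}=\int_0^1\phi(X_t^{(m)})d\tilde Y_t^{(m)}+\eta_k\int_0^1\phi(X_t^{(m)})dv_k^{(m)}(t).
\]
As $m\to\infty$, we have $X^{(m)}\to X$ uniformly, and $(v_k^{(m)})'\to v_k'$ uniformly off the dyadic points. Hence the last integral tends to $k\pi S_k$. By \eqref{eq:def}, the first integral on the right then also converges a.s., and its limit $R$ is a measurable function of $(X,\tilde Y)$. Thus
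\[
Z=R+k\pi S_k\,\eta_k\qquad\text{a.s.}
\]
Let $\varepsilon=1$ if $RS_k\geqslant0$, and $\varepsilon=-1$ otherwise. On the event $\{\varepsilon\eta_k>1\}$ the two summands have non-negative product, so $|Z|\geqslant k\pi|S_k|$. Both $\varepsilon$ and $S_k$ are functions of $(X,\tilde Y)$, while $\eta_k$ is symmetric and independent of $(X,\tilde Y)$ by \eqref{eq:indep}. Conditioning on $(X,\tilde Y)$ therefore gives
\[
\mathbb{P}(|Z|>\lambda)\geqslant\mathbb{P}(\varepsilon\eta_k>1,\ k\pi|S_k|>\lambda)=\mathbb{P}(\eta_k>1)\,\mathbb{P}(k\pi|S_k|>\lambda).\qedhere
\]
\end{proof}

\subsection{Lower estimate of the Fourier coefficient}

\begin{prop}\label{prop:coeff}
There exist $a\in\mathbb{R}$, an integer $j\geqslant1$ and $\kappa,\delta>0$, all depending only on $\phi$, such that
\[
\{\|X-au_n\|_\infty\leqslant\delta\}\subseteq\{|S_{jn}|\geqslant\kappa\}\qquad\forall n\geqslant1.
\]
\end{prop}

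\begin{proof}
Since $\phi$ is non-constant, we can choose $a$ with $\phi(2a)\neq\phi(0)$. The continuous function $\phi(au_1(t))$ then takes different values at $t=0$ and $t=1$. The system $\{\cos j\pi t\}_{j\geqslant0}$ is an orthogonal basis of $L^2[0,1]$, so for some $j\geqslant1$ the function
\[
G(t)\triangleq\phi(au_1(t))\cos j\pi t
\]
has non-zero integral over $[0,1]$. Set $\kappa\triangleq\frac12\big|\int_0^1G(t)dt\big|$ and $\delta\triangleq\kappa/\|\phi'\|_\infty$.

Being even and $2$-periodic, $G$ has the same integral over every interval $[l,l+1]$ with $l\in\mathbb{Z}$. Hence, for all $n\geqslant1$,
\[
\Big|\int_0^1\phi(au_n(t))\cos jn\pi t\,dt\Big|=\Big|\int_0^1G(nt)dt\Big|=\Big|\frac1n\int_0^nG(t)dt\Big|=2\kappa.
\]
If $\|X-au_n\|_\infty\leqslant\delta$, then $S_{jn}$ differs from the first integral by at most $\|\phi'\|_\infty\delta=\kappa$, and so $|S_{jn}|\geqslant\kappa$.
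\end{proof}

\subsection{The tail of the rough line integral}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a,j,\kappa,\delta$ be as in Proposition \ref{prop:coeff}. Given $\lambda>0$, take $n\triangleq\lfloor\lambda/\kappa\rfloor+1$, so that $jn\pi\kappa>\lambda$. Proposition \ref{prop:reduce} with $k=jn$ and Proposition \ref{prop:coeff} yield
\[
\mathbb{P}(|Z|>\lambda)\geqslant\mathbb{P}(\eta_{jn}>1)\,\mathbb{P}(\|X-au_n\|_\infty\leqslant\delta).
\]
For $r\geqslant0$, a standard Gaussian variable lies in $(r,r+1)$ with probability at least $(2\pi)^{-1/2}e^{-(r+1)^2/2}\geqslant\frac17e^{-r^2}$. The first factor is thus at least $\frac17e^{-1/b_{jn}}$. Applying Lemma \ref{lem:tube} to the second factor, and then the bound on $b_k$ from Lemma \ref{lem:series}, we obtain
\[
\mathbb{P}(|Z|>\lambda)\geqslant\frac{p_\delta}{7}\exp\Big(-\frac1{b_{jn}}-\frac{a^2}{2b_n}\Big)\geqslant\frac{p_\delta}{7}e^{-Kn^{1+2H}},\qquad K\triangleq\frac{j^{1+2H}+a^2/2}{c_H}.
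\]
Finally, for $\gamma\geqslant1+2H$ we have $n^{1+2H}\leqslant n^\gamma\leqslant(1+\lambda/\kappa)^\gamma\leqslant2^\gamma+(2\lambda/\kappa)^\gamma$. This proves \eqref{eq:main} for all $\lambda>0$, with $C_1=\frac17p_\delta e^{-2^\gamma K}$ and $C_2=(2/\kappa)^\gamma K$.
\end{proof}

\section{Further questions}\label{sec:questions}

Corollary \ref{cor:two} does not say whether \eqref{eq:rate} converges as $\lambda\to\infty$. Our proof uses a single loop, chosen for convenience, and there is no reason for its constant to be optimal. Does the limit exist, and is it given by a variational problem over loops?

The linearity of the integral in $Y$ is what allows us to discard $R$ in Proposition \ref{prop:reduce}. It is lost for a general one-form $\phi_1(x,y)dx+\phi_2(x,y)dy$ and for a general equation \eqref{eq:SDE}, so our argument does not recover the theorem of \cite{BGW26} on non-commutative systems. One may ask whether some other symmetry can replace the perturbation estimates in that setting.

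\end{document}
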